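\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\newcommand{\introlabel}{}
\newtheorem*{introx}{Theorem \introlabel}
\newenvironment{introtheorem}[1]{\renewcommand{\introlabel}{\ref{#1}}\begin{introx}}{\end{introx}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
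\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rel}{Rel}

\begin{document}

\title{Dimension flatness for von Neumann algebras: tensor products and skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the von Neumann tensor product of two tracial von Neumann algebras is dimension flat over their algebraic tensor product: this happens exactly when one of the algebras is of type~I. For groups, dimension flatness characterises amenability. The corresponding statement for von Neumann algebras, in the setting of Connes--Shlyakhtenko $L^2$-homology, is therefore false, already for the hyperfinite II$_1$ factor $R$. It fails in every degree: any sequence in $[0,\infty]$ is the sequence of $L^2$-Betti numbers of some $R$-bimodule. The bimodules come from a tower of skew fields of operators affiliated with $R$, the first of which is the free skew field. We give applications to Hilbert--Schmidt solutions of linear operator equations, and to dense $C^*$-subalgebras of II$_1$ factors.
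\end{abstract}

\tableofcontents

\section{Introduction}

Let $P$ be a von Neumann algebra with a faithful normal tracial state, and let $\cA\subseteq P$ be a weakly dense unital $*$-subalgebra. L\"uck's dimension function is defined on all $P$-modules, and so any $\cA$-module $X$ has \emph{$L^2$-Betti numbers}
\[ \beta_k(X) = \dim_P \Tor_k^{\cA}(P,X) \qquad (k\geq 0). \]
The inclusion $\cA\subseteq P$ is \emph{dimension flat} when $\beta_k(X)=0$ for all $X$ and all $k\geq1$. The notion comes from L\"uck's theorem that $\C G\subseteq L(G)$ is dimension flat for an amenable group $G$, \cite[Theorem~6.37]{Luck}, which explains why the $L^2$-Betti numbers of such groups vanish. His amenability conjecture, \cite[Conjecture~6.48]{Luck}, asserts the converse. Kyed and Petersen proved a measure-theoretic form of it in \cite{KP}. The conjecture itself follows from Bartholdi's construction \cite{Bar}, for any non-amenable $G$, of an injective module map $\C G^{n+1}\to\C G^n$ for some $n$. So for groups, dimension flatness and amenability are the same thing.

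Connes and Shlyakhtenko \cite{CS} carried $L^2$-homology over to a tracial von Neumann algebra $M$. The relevant inclusion is now that of the algebraic tensor product $M\odot M^\op$ in $M\vt M^\op$. Modules are $M$-bimodules, and the $L^2$-Betti numbers of $M$ are those of the trivial bimodule. This homology does see amenability: they show that for a II$_1$ factor, it is non-zero in degree zero exactly when the factor is hyperfinite. Alekseev and Kyed \cite{AK} then introduced a F{\o}lner condition for dense subalgebras, and proved that it implies both dimension flatness and injectivity of the weak closure. This unifies the vanishing theorems for amenable groups, quantum groups and groupoids, but it does not decide the case of the hyperfinite II$_1$ factor $R$ itself. What remains is the von Neumann algebra form of L\"uck's problem, although we have not seen it recorded as a formal conjecture: \emph{is $M\odot M^\op\subseteq M\vt M^\op$ dimension flat precisely when $M$ is injective?}

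The evidence on the non-injective side points this way. When $M$ contains a tuple of maximal free entropy dimension, failure in degree one can be read off from \cite{CS} and the work of Mai, Speicher and Yin \cite{MSY}. For free group factors, Huang, Kudaybergenov, Sukochev and Yan \cite{HKSY} have recently shown that the trivial bimodule itself has infinite first $L^2$-Betti number. We know of no earlier example of failure for an injective algebra, nor of failure in degree two or higher for any von Neumann algebra.

In this paper we solve the problem, for an arbitrary pair of algebras. The dividing line turns out to have nothing to do with injectivity.

\begin{introtheorem}{thm:main}
For tracial von Neumann algebras $M$ and $N$ the following are equivalent: (1) the inclusion $M\odot N^\op\subseteq M\vt N^\op$ is dimension flat; (2) for some $k\geq1$ we have $\beta_k(X)=0$ for every module $X$; (3) at least one of $M$ and $N$ is of type~I.
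\end{introtheorem}

In Section~\ref{sec:solutions} we recall that dimension flatness is a statement about linear equations: the solutions in $\cA$ should be dense among the solutions in $L^2(P)$. The type~I case is proved in Section~\ref{sec:typeI} by a F{\o}lner argument with polynomials, in which the trace is recovered by sampling at random points.

The main work lies in the converse. Linnell \cite{Lin} showed that the generators of a free group generate the free skew field inside the affiliated operators, and \cite{MSY} extends this to tuples of maximal free entropy dimension. Such tuples are not available in $R$. Nevertheless, the free skew field can be approximated by matrices (compare \cite{Elek}), and in Section~\ref{sec:fields} we use Baire category to realise it inside the affiliated operators of $R$ itself. Our argument allows coefficients in a skew field already constructed, so it can be iterated, with a new commuting pair of generators at each step. The algebra needed is a Hall-type theorem for matrix pencils over a skew field, which we prove in Appendix~\ref{sec:appendix}. In Section~\ref{sec:higher} we show that each step of the tower raises the homological degree by one.

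\begin{introtheorem}{thm:degrees}
Let $M$ and $N$ be of type II$_1$. For each $k\geq0$ there is a cyclic, finitely presented module $X_k$ over $M\odot N^\op$ with $\beta_k(X_k)=1$ and $\beta_j(X_k)=0$ for $j\neq k$. Furthermore, every sequence in $[0,\infty]$ equals $(\beta_k(X))_{k\geq0}$ for some module $X$.
\end{introtheorem}

Section~\ref{sec:examples} contains examples. We compare our result with the situation for group algebras, and translate it into a statement about Hilbert--Schmidt and finite-rank operators. We also show that completing in norm is already enough to destroy dimension flatness in degree one.

\begin{introtheorem}{thm:cstar}
Let $A$ be a weakly dense unital $C^*$-subalgebra of a II$_1$ factor $M$ with separable predual. Then the pairs which generate the free skew field form a dense $G_\delta$ subset of $A_\sa^2$, and $A\odot A^\op\subseteq M\vt M^\op$ is not dimension flat.
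\end{introtheorem}

Our modules $X_k$ are not the trivial bimodule, and we make no claim about the numbers $\beta_k(M)$. What follows from our results is that, for a II$_1$ factor, these numbers can never be computed by an appeal to dimension flatness.

\subsection{Background and notation}\label{sec:notation}

Rings are unital algebras over $\C$, and modules are left modules unless we say otherwise. A \emph{tracial} von Neumann algebra $P$ comes with a faithful normal tracial state $\tau$, and inclusions are unital and trace-preserving. We write $\Tr$ for the extension of $\tau$ to $M_n(P)$ with $\Tr(1)=n$.

Let $\cU(P)$ be the $*$-algebra of closed densely defined operators affiliated with $P$. An inclusion $Q\subseteq P$ extends to $\cU(Q)\subseteq\cU(P)$. For a matrix $T$ over $\cU(P)$, let $\rk T$ be the value of $\Tr$ on the support projection of $T$. We use the following standard facts, for which see \cite[Chapters~6 and~8]{Luck}, \cite{Reich} and \cite{FK}.
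\begin{enumerate}[(1)]
\item $\cU(P)$ is the two-sided Ore localisation of $P$ at its non-zero-divisors. In particular it is flat over $P$ on both sides.
\item The function $\dim_P$ is additive on short exact sequences and on direct sums, and is unchanged by the functor $\cU(P)\otimes_P -$. If a submodule of $P^n$ has closure $L^2(P)^n e$, for a projection $e\in M_n(P)$, then its dimension is $\Tr(e)$.
\item An $n\times n$ matrix over $\cU(P)$ is invertible if and only if it has rank $n$. For matrices over a skew field $K\subseteq\cU(P)$, Gaussian elimination shows that $\rk$ is the usual rank over $K$.
\item With the measure topology, $\cU(P)$ is a metrisable topological algebra, and $\rk$ is lower semicontinuous.
\end{enumerate}
Inversion is also continuous on the invertible elements. It suffices to check this at $1$. Let $1+S$ be invertible, and let $p$ be a projection with $\|Sp\|\leq\epsilon\leq1/2$. The range projection $q$ of $(1+S)p$ has the same trace as $p$, and $\|((1+S)^{-1}-1)q\|\leq2\epsilon$.

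\section{Algebraic solutions and Hilbert space solutions}\label{sec:solutions}

We start with a general inclusion $\cA\subseteq P$, as in the introduction. Let $T$ be a $p\times q$ matrix over $\cA$, acting on row vectors, and set
\[ X_T = \cA^q/\cA^pT, \qquad Z_T=\{\xi\in\cA^p : \xi T=0\}. \]
As $\cA$ is strongly dense, the closure of $Z_T$ in $L^2(P)^p$ is invariant under left multiplication by $P$. So there are projections $f_T\leq e_T$ in $M_p(P)$ with
\[ \overline{Z_T} = L^2(P)^pf_T, \qquad \{\xi\in L^2(P)^p : \xi T=0\} = L^2(P)^pe_T, \]
and we have $\Tr(e_T)=p-\rk T$. The following criterion is the one used in \cite[Section~4]{AK}.

\begin{lemma}\label{lem:criterion}
We have that $\beta_1(X_T)=\Tr(e_T-f_T)$. The inclusion $\cA\subseteq P$ is dimension flat if and only if $e_T=f_T$ for every $T$.
\end{lemma}
\begin{proof}
Mapping a free module $F$ onto $Z_T$ gives the start $F\to\cA^p\to\cA^q$ of a free resolution of $X_T$. Hence $\Tor_1^\cA(P,X_T)=P^pe_T/PZ_T$, which has dimension $\Tr(e_T)-\Tr(f_T)$.

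Suppose that this always vanishes. Every module is a direct limit of modules $X_T$, and $\Tor$ commutes with direct limits. A direct limit of modules of dimension zero is a quotient of their direct sum, and so has dimension zero. Thus $\beta_1$ vanishes on all modules. Finally, if $X'$ is the kernel of a map from a free module onto $X$, then $\beta_{k+1}(X)=\beta_k(X')$ for $k\geq1$, so every $\beta_k$ with $k\geq1$ vanishes.
\end{proof}

From now on, given tracial von Neumann algebras $M$ and $N$, we write
\[ \cA=M\odot N^\op, \qquad P=M\vt N^\op, \qquad \cB=\cU(M)\odot\cU(N)^\op, \qquad \cE=\cU(P). \]
The commuting copies of $\cU(M)$ and $\cU(N)^\op$ in $\cE$ give a homomorphism $\cB\to\cE$.

\begin{lemma}\label{lem:basechange}
For any $\cA$-module $X$ we have $\beta_k(X)=\dim_P\Tor_k^\cB(\cE,\cB\otimes_\cA X)$.
\end{lemma}
\begin{proof}
Regarding $X$ as an $M$-$N$-bimodule, we have $\cB\otimes_\cA X=\cU(M)\otimes_MX\otimes_N\cU(N)$, which is an exact functor of $X$. It hence takes a free resolution of $X$ to a free resolution of $\cB\otimes_\cA X$. Using also that $\cE$ is flat over $P$,
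\[ \Tor_k^\cB(\cE,\cB\otimes_\cA X)\cong\Tor_k^\cA(\cE,X)\cong\cE\otimes_P\Tor_k^\cA(P,X). \qedhere \]
\end{proof}

\begin{remark}\label{rem:HS}
When $N=M$ there is a concrete way to read Lemma~\ref{lem:criterion}. Let $H=L^2(M)$. Sending $\xi\otimes\eta^\op$ to the rank-one operator $\zeta\mapsto\tau(\eta\zeta)\xi$ identifies $L^2(P)$ with the Hilbert--Schmidt operators on $H$, and left multiplication by $a\otimes b^\op$ becomes $S\mapsto aSb$. Projections in $P$ then correspond to closed $M'$-bimodules of Hilbert--Schmidt operators; see \cite[Section~4]{Daws}. After taking adjoints, $e_T$ describes the Hilbert--Schmidt solutions of a system of linear operator equations. The projection $f_T$ describes the closure of the solutions coming from $\cA$, all of which have finite rank.
\end{remark}

\begin{example}\label{eg:commutator}
Let $N=M$, let $x_1,x_2\in M$ be self-adjoint, and suppose that $x_1$ has no eigenvalues. Set $d_j=x_j\otimes1-1\otimes x_j^\op$, and let $T$ be the column with entries $d_1,d_2$. The distribution of $x_1$ has no atoms, so the diagonal is null for the product measure, and $d_1$ is invertible in $\cE$. Hence $\rk T=1$ and $\Tr(e_T)=1$. If $x_1$ and $x_2$ commute, then $(d_2,-d_1)\in Z_T$, and so $f_T=e_T$. Our aim will be to find $x_1,x_2\in R$ with $Z_T=\{0\}$.
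\end{example}

\section{The type I case}\label{sec:typeI}

The next proof follows the pattern of the F{\o}lner argument in \cite[Section~4]{AK}, which in turn extends one of Elek. Spaces of polynomials provide the almost invariant subspaces. We have no reason to expect the states they define to converge to the trace, and random sampling takes the place of this requirement.

\begin{theorem}\label{thm:typeI}
If $M$ or $N$ is of type~I, then $M\odot N^\op\subseteq M\vt N^\op$ is dimension flat.
\end{theorem}
\begin{proof}
By symmetry let $N$ be of type~I. We fix $T$ and show that $e_T=f_T$.

We first make some reductions. Central projections of $N$ give central projections in $\cA$, and cutting by these commutes with forming $e_T$ and $f_T$. So we may suppose that $N=M_n(\C)\otimes Z$ with $Z$ abelian. Absorbing the matrix algebra into $M$, we may suppose that $N$ is abelian. Passing to von Neumann subalgebras whose algebraic tensor product still contains the entries of $T$ does not change $e_T$, and can only decrease $f_T$. Hence we may suppose that $M$ has separable predual, that $N=L^\infty(\mathbb R^l,\mu)$ for a compactly supported probability measure $\mu$, and that $T=T(z)$ is a polynomial in $z\in\mathbb R^l$ whose coefficients are matrices over $M$. Let $c$ be its degree.

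To a Borel set of positive measure, associate the ideal of polynomials which vanish almost everywhere on it. As the polynomial ring is Noetherian, any such set has a subset $\Omega$ of positive measure whose ideal is maximal among the ideals of such subsets. A polynomial which vanishes on a non-null subset of $\Omega$ then vanishes almost everywhere on $\Omega$. By exhaustion, and by cutting with central projections again, we may suppose that
\begin{equation}\label{eq:generic}
\text{every polynomial is either zero almost everywhere or non-zero almost everywhere.}
\end{equation}

Let $H_D$ be the space of restrictions, to the support of $\mu$, of the polynomials of degree at most $D$. This embeds in $N$. Set $h(D)=\dim H_D$. As $h$ is non-decreasing and has polynomial growth, $\limsup_D h(D)/h(D+c)=1$. Define
\[ Y_D=\{\xi\in(M\odot H_D)^p : \xi T=0\}\subseteq Z_T. \]
This is the kernel of a map between finitely generated free $M$-modules, so it is finitely generated. Regard $f_T$ as a measurable function with values in $M_p(M)$. As each generator satisfies $\xi=\xi f_T$, for almost every $z$ evaluation at $z$ maps $Y_D$ into $M^pf_T(z)$.

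Let $h=h(D+c)$, and choose points $z_1,\dots,z_h$ independently with law $\mu$. Almost surely, evaluation at these points is injective on $H_{D+c}$: by \eqref{eq:generic}, each new point lowers by one the dimension of the space of functions vanishing at all earlier points. Evaluation is then injective on $M\odot H_{D+c}$ as well. It embeds $(M\odot H_D)^pT$ in $\bigoplus_iM^pT(z_i)$, and it embeds $Y_D$ in $\bigoplus_iM^pf_T(z_i)$. By additivity of dimension,
\[ p\,h(D)-\sum_{i=1}^h\rk T(z_i)\ \leq\ \dim_MY_D\ \leq\ \sum_{i=1}^h\Tr f_T(z_i). \]
Taking expectations and dividing by $h$ gives $p\,h(D)/h(D+c)-\rk T\leq\Tr(f_T)$. Letting $D\to\infty$ shows that $\Tr(e_T)=p-\rk T\leq\Tr(f_T)$, as required.
\end{proof}

\section{Skew fields in the hyperfinite factor}\label{sec:fields}

\subsection{Pencils}

Let $K$ be a skew field. We treat the columns $K^n$ as a right vector space over $K$. A \emph{pencil} of size $n$ over $K$ is a triple $L=(L_0,L_1,L_2)$ in $M_n(K)$. Given $x=(x_1,x_2)$ in a ring containing $K$, with each $x_j$ commuting with $K$, we set
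\[ L(x)=L_0+L_1x_1+L_2x_2. \]
In particular we can evaluate at a pair $a\in M_m(\C)^2$, obtaining $L(a)\in M_{nm}(K)$.

\begin{definition}
For a subspace $U\subseteq K^n$ set $LU=L_0U+L_1U+L_2U$. The pencil $L$ is \emph{full} when $\dim LU\geq\dim U$ for every $U$.
\end{definition}

Taking annihilators shows that fullness can equally be tested on subspaces of rows. If $L$ is not full then, after changing bases, the $L_j$ have a common block of zeros of size $(n-s+1)\times s$, for some $s$. So if $K\subseteq\cU(Q)$ for a tracial $Q$, then for any $x$ in $\cU(Q)$ commuting with $K$,
\begin{equation}\label{eq:nonfull}
L\text{ not full}\quad\implies\quad \rk L(x)\leq(s-1)+(n-s)=n-1.
\end{equation}
The following is proved in Appendix~\ref{sec:appendix}.

\begin{proposition}\label{prop:hall}
Let $L$ be a pencil over a skew field $K$.
\begin{enumerate}[(1)]
\item\label{hall:1} $L$ is full if and only if $L(a)$ is invertible for some $m$ and some $a\in M_m(\C)^2$.
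\item\label{hall:2} If $L$ is invertible at some pair of size $m$, and $m$ divides $m'$, then $L$ is invertible at Lebesgue almost every self-adjoint pair of size $m'$.
\end{enumerate}
\end{proposition}

\begin{definition}
Let $Q$ be tracial and let $K\subseteq\cU(Q)$ be a skew field. A pair $x\in Q_\sa^2$ commuting with $K$ is \emph{generic over $K$} if $L(x)$ is invertible for every full pencil $L$ over $K$.
\end{definition}

For $K=\C$ this says exactly that $x$ generates the free skew field, see \cite{MSY}. For any $K$, the pencils $(-\lambda,1,0)$ of size one are full, so the first entry of a generic pair has no eigenvalues. The next proof uses the usual linearisation of rational expressions, compare \cite[Chapter~7]{Cohn}.

\begin{lemma}\label{lem:field}
Let $x$ be generic over $K$. Let $K(x)$ be the set of all $uL(x)^{-1}v$, where $L$ is a full pencil, $u$ a row and $v$ a column, all over $K$. Then $K(x)$ is a skew field, and is generated as such by $K$, $x_1$ and $x_2$. If $K$ is $\sigma$-compact in the measure topology, then so is $K(x)$.
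\end{lemma}
\begin{proof}
By \eqref{eq:nonfull}, for a pencil $L$ of size $n$ the three conditions that $L$ is full, that $L(x)$ is invertible, and that $\rk L(x)>n-1$, are equivalent. Clearly $K\subseteq K(x)$, and block diagonal pencils show that $K(x)$ is closed under addition. The upper right corners of
\[ \begin{pmatrix}1&-x_j\\0&1\end{pmatrix}^{-1} \qquad\text{and}\qquad \begin{pmatrix}L(x)&-vu'\\0&L'(x)\end{pmatrix}^{-1} \]
are $x_j$ and $L(x)^{-1}vu'L'(x)^{-1}$. So $K(x)$ contains $x_j$, and is closed under multiplication. If $y=uL(x)^{-1}v$ is non-zero, then
\[ \rk\begin{pmatrix}L(x)&v\\u&0\end{pmatrix}=n+\rk y>n. \]
This pencil of size $n+1$ is hence invertible at $x$. It follows that $y$ is invertible, and that $-y^{-1}$ is the lower right entry of the inverse. So $K(x)$ is a skew field. If a skew subfield contains $K$ and the $x_j$, then an invertible $L(x)$ is injective, and hence invertible, over this subfield, which must then be all of $K(x)$.

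The condition $\rk L(x)>n-1$ is open in $M_n(K)^3$, and an open subset of a $\sigma$-compact metrisable space is $\sigma$-compact. As $(u,L,v)\mapsto uL(x)^{-1}v$ is continuous, the last claim follows.
\end{proof}

\subsection{Finding generic pairs}

We realise $R$ as the weak closure of the UHF algebra $\mathfrak A=\bigotimes_{i\geq2}M_i(\C)$. There are uncountably many pencils to invert, and any one pair of matrices fails for some of them. We deal with this by using a continuum of pairs of matrices at once.

\begin{theorem}\label{thm:generic}
Let $Q$ be tracial with separable predual, and let $K\subseteq\cU(Q)$ be a skew field which is $\sigma$-compact in the measure topology. Regard $K$ and $\mathfrak A$ as commuting subalgebras of $\cU(Q\vt R)$. Then the pairs which are generic over $K$ form a dense $G_\delta$ subset of $\mathfrak A_\sa^2$, for the norm topology.
\end{theorem}
\begin{proof}
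Let $F_{n,m}$ be the set of pencils of size $n$ over $K$ which are invertible at some pair in $M_m(\C)^2$. On matrices over $K$ the rank is integer-valued and lower semicontinuous. So $F_{n,m}$ is open in $M_n(K)^3$, and hence $\sigma$-compact. By Proposition~\ref{prop:hall}\ref{hall:1}, the union of these sets consists of exactly the full pencils. By the Baire Category Theorem, it suffices to show that for a compact $C\subseteq F_{n,m}$ and $\epsilon>0$, the set
\begin{equation}\label{eq:G}
G(C,\epsilon)=\{x : \rk L(x)>n-\epsilon\ \ (L\in C)\}
\end{equation}
is open and dense in $\mathfrak A_\sa^2$. It is open because $(L,x)\mapsto\rk L(x)$ is jointly lower semicontinuous and $C$ is compact.

For density, it suffices to approximate a self-adjoint pair $a$ in $\bigotimes_{i=2}^lM_i(\C)=M_{m'}(\C)$, where $l\geq m$, so that $m$ divides $m'=l!$. Let $(b_\nu)$ be a real basis of $M_{m'}(\C)_\sa^2$. The tail $\bigotimes_{i>l}M_i(\C)$ contains infinitely many commuting independent projections of trace $1/2$. Using these as binary digits, we find in the tail commuting independent self-adjoint elements $(t_\nu)$, each uniformly distributed on $[0,1]$. For $\delta>0$ set
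\[ x=a+\delta\sum_\nu t_\nu b_\nu\in\mathfrak A_\sa^2. \]
The algebras $M_{m'}(\C)$ and $W^*(t_\nu)$ together generate $L^\infty([0,1]^{2m'^2})\otimes M_{m'}(\C)$, in which $x$ is the function $t\mapsto a+\delta\sum_\nu t_\nu b_\nu$. Given $L\in C$, Proposition~\ref{prop:hall}\ref{hall:2} shows that $L(a+\delta\sum_\nu t_\nu b_\nu)$ is invertible for almost every $t$. The rank of $L(x)$ is the integral of the normalised ranks of these matrices. (To see this using only bounded operators, first multiply on the right by a common denominator for $L_0,L_1,L_2$.) Hence $\rk L(x)=n$ for every $L\in C$. So $x\in G(C,\epsilon)$, and $x\to a$ in norm as $\delta\to0$.
\end{proof}

Write $R$ as an infinite tensor product $R_1\vt R_2\vt\cdots$ of copies of itself. Starting from $K_0=\C$ and applying Theorem~\ref{thm:generic} and Lemma~\ref{lem:field} in turn gives the following.

\begin{corollary}\label{cor:tower}
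There are self-adjoint pairs $x^{(i)}=(x_{i1},x_{i2})$ in $R_i$, and skew fields
\[ \C=K_0\subseteq K_1\subseteq K_2\subseteq\cdots, \qquad K_i\subseteq\cU(R_1\vt\cdots\vt R_i), \]
such that $x^{(i)}$ is generic over $K_{i-1}$ and $K_i=K_{i-1}(x^{(i)})$ for each $i\geq1$.
\end{corollary}

This tower is an operator counterpart of the multipartite rational functions of Klep, Vinnikov and Vol\v{c}i\v{c} \cite{KVV}, though we shall not need to compare the two.

\section{Non-vanishing in every degree}\label{sec:higher}

\subsection{An exact sequence}

Let $x$ be generic over $K$, set $E=K(x)$, and write $x_0=1$. The exact sequence below is familiar from the theory of universal localisation, see \cite{BD}. We derive it directly from an isoperimetric inequality.

\begin{lemma}\label{lem:iso}
Let $\cV$ be a right $E$-module, and let $V\subseteq\cV$ be a non-zero finite-dimensional $K$-subspace. Then the $K$-space
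\[ \Rel(V)=\Big\{(v_0,v_1,v_2)\in V^3 : \sum_{j=0}^2v_jx_j=0\Big\} \]
has $\dim\Rel(V)<\dim V$. The analogous statement holds for left $E$-modules.
\end{lemma}
\begin{proof}
Take a counter-example $V$ of least dimension $n$, and let $v$ be a row listing a basis. Choosing $n$ independent elements of $\Rel(V)$ gives a pencil $L$ of size $n$ such that
\[ \theta\colon K^n\to\Rel(V);\quad c\mapsto(vL_0c,\,vL_1c,\,vL_2c) \]
is injective. As $\theta$ takes values in $\Rel(V)$, we have $vL(x)=0$. So $L(x)$ is not invertible, and hence $L$ is not full. Choose $U$ with $\dim LU<\dim U$, and set $V'=v(LU)\subseteq V$. Then $\theta$ embeds $U$ in $\Rel(V')$, so $V'$ is non-zero, and $\dim V'<\dim U\leq\dim\Rel(V')$. As also $\dim V'<n$, this contradicts minimality. For left modules, argue in the same way with rows.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $\cV$ be a right $E$-module and $\cW$ a left $E$-module. On $\cV\otimes_K\cW$ define $\rho_j(v\otimes w)=vx_j\otimes w$ and $\lambda_j(v\otimes w)=v\otimes x_jw$. With $\partial(\xi_1,\xi_2)=\sum_{j=1}^2(\rho_j-\lambda_j)\xi_j$, the sequence
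\[ 0\longrightarrow(\cV\otimes_K\cW)^2\xrightarrow{\ \partial\ }\cV\otimes_K\cW\longrightarrow\cV\otimes_E\cW\longrightarrow0 \]
is exact.
\end{proposition}
\begin{proof}
Consider those $y\in E$ such that $vy\otimes w=v\otimes yw$ in the cokernel of $\partial$, for all $v$ and $w$. These form a subring containing $K$, $x_1$ and $x_2$. It is closed under inverses, because for non-zero $y$ in it, $vy^{-1}\otimes w=vy^{-1}\otimes yy^{-1}w=v\otimes y^{-1}w$. By Lemma~\ref{lem:field} it is all of $E$, so the cokernel is $\cV\otimes_E\cW$.

Suppose that $\partial(\xi_1,\xi_2)=0$ with $(\xi_1,\xi_2)\neq0$. Choose finite-dimensional $K$-subspaces $V$ and $W$ with $\xi_1,\xi_2\in V\otimes_KW$, and with $\dim V+\dim W$ as small as possible. The element
\[ \xi_0=-\rho_1\xi_1-\rho_2\xi_2=-\lambda_1\xi_1-\lambda_2\xi_2 \]
lies in $(\cV\otimes_KW)\cap(V\otimes_K\cW)=V\otimes_KW$. Let $w_1,\dots,w_q$ be a basis of $W$, and write $\xi_j=\sum_lv_{jl}\otimes w_l$ with $v_{jl}\in V$. As $\sum_{j=0}^2\rho_j\xi_j=0$, each triple $(v_{0l},v_{1l},v_{2l})$ belongs to $\Rel(V)$.

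These $q$ triples are linearly independent. Otherwise, after reordering, there are $c_l\in K$ with $v_{jq}=-\sum_{l<q}v_{jl}c_l$ for every $j$. Then $\xi_j=\sum_{l<q}v_{jl}\otimes(w_l-c_lw_q)$, and we could make $W$ smaller. Lemma~\ref{lem:iso} now gives $\dim W\leq\dim\Rel(V)<\dim V$. The same argument, starting from $\sum_{j=0}^2\lambda_j\xi_j=0$, gives $\dim V<\dim W$, a contradiction.
\end{proof}

\subsection{The modules}

Let $M$ and $N$ be of type II$_1$, not necessarily factors. Repeatedly halving the identity shows that each contains a copy of $R$. We fix such copies, and with the pairs of Corollary~\ref{cor:tower} we define
\[ d_{ij}=x_{ij}\otimes1-1\otimes x_{ij}^\op\in\cA, \qquad X_k=\cA\Big/\sum_{i=1}^k(\cA d_{i1}+\cA d_{i2}). \]
Notice that $d_{ij}$ and $d_{i'j'}$ commute when $i\neq i'$. As in Example~\ref{eg:commutator}, each $d_{i1}$ is invertible in $\cE$.

\begin{theorem}\label{thm:degrees}
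Let $M$ and $N$ be of type II$_1$. Then $\beta_k(X_k)=1$, and $\beta_j(X_k)=0$ for $j\neq k$. Furthermore, every sequence in $[0,\infty]$ equals $(\beta_k(X))_{k\geq0}$ for some $\cA$-module $X$.
\end{theorem}
\begin{proof}
Set $W_i=\cU(M)\otimes_{K_i}\cU(N)$, a $\cB$-module for the outer actions of $\cU(M)$ and $\cU(N)$. Thus $W_0=\cB$, on which right multiplication by $a\otimes b^\op$ is the map $\xi\otimes\eta\mapsto\xi a\otimes b\eta$. Let $\cA_i$ be the span of those $a\otimes b^\op$ with $a,b\in R_{i+1}\vt R_{i+2}\vt\cdots$. Such $a$ and $b$ commute with $K_i$, so the same formula defines a right action of $\cA_i$ on $W_i$ by $\cB$-module maps. Proposition~\ref{prop:exact} gives exact sequences of $\cB$-modules
\begin{equation}\label{eq:ses}
0\longrightarrow W_{i-1}^2\longrightarrow W_{i-1}\longrightarrow W_i\longrightarrow0,
\end{equation}
in which the first map is $(\xi_1,\xi_2)\mapsto\xi_1d_{i1}+\xi_2d_{i2}$, and all the maps commute with $\cA_i$. In particular, $W_k=\cB/\sum_{i\leq k}(\cB d_{i1}+\cB d_{i2})=\cB\otimes_\cA X_k$.

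We claim that $\Tor_j^\cB(\cE,W_i)=0$ for $j\neq i$, and that $\Tor_i^\cB(\cE,W_i)\cong\cE$ as $\cE$-$\cA_i$-bimodules. This is clear for $i=0$. Assume it for $i-1$. As $d_{i1},d_{i2}\in\cA_{i-1}$, the long exact sequence of \eqref{eq:ses} reduces to
\[ 0\longrightarrow\Tor_i^\cB(\cE,W_i)\longrightarrow\cE^2\longrightarrow\cE\longrightarrow\Tor_{i-1}^\cB(\cE,W_i)\longrightarrow0, \]
with middle map $(\xi_1,\xi_2)\mapsto\xi_1d_{i1}+\xi_2d_{i2}$, and with $\Tor_j^\cB(\cE,W_i)=0$ in all other degrees. As $d_{i1}$ is invertible, the middle map is onto, and $(\xi_1,\xi_2)\mapsto\xi_2$ is an isomorphism from its kernel to $\cE$. All these maps commute with $\cA_i$, which proves the claim. Lemma~\ref{lem:basechange} now gives the values of $\beta_j(X_k)$.

For $t\in[0,1]$ choose a projection $p\in R_{k+1}$ of trace $t$. Right multiplication by $p\otimes1\in\cA_k$ is an idempotent endomorphism of $X_k$. By the claim, its image has $k$th Betti number $\dim_P\cE(p\otimes1)=t$, and all its other Betti numbers vanish. Countable direct sums of such modules realise every sequence.
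\end{proof}

\begin{theorem}\label{thm:main}
For tracial von Neumann algebras $M$ and $N$ the following are equivalent:
\begin{enumerate}[(1)]
\item\label{main:1} $M\odot N^\op\subseteq M\vt N^\op$ is dimension flat;
\item\label{main:2} for some $k\geq1$ we have $\beta_k(X)=0$ for every module $X$;
\item\label{main:3} at least one of $M$ and $N$ is of type~I.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:typeI} shows that \ref{main:3} implies \ref{main:1}, which clearly implies \ref{main:2}. If \ref{main:3} fails, there are non-zero central projections $z_M$ and $z_N$ with $z_MM$ and $z_NN$ of type II$_1$. Then $z=z_M\otimes z_N^\op$ is a central projection in $\cA$. Form the module $X_k$ over $z\cA$, and regard it as an $\cA$-module. This does not change the $\Tor$ modules, and multiplies their dimensions by $\tau(z)$. So $\beta_k(X_k)=\tau(z)>0$ for every $k$, and \ref{main:2} fails.
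\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Amenable groups and F{\o}lner conditions}

\begin{example}\label{eg:groups}
Let $G$ be a countable amenable group. As $\C G\odot(\C G)^\op\cong\C[G\times G]$, L\"uck's theorem shows that this algebra is dimension flat in $L(G)\vt L(G)^\op$. On the other hand, $L(G)$ is of type~I if and only if $G$ is virtually abelian, see \cite{Smith}. So by Theorem~\ref{thm:main}, the larger algebra $L(G)\odot L(G)^\op$ is dimension flat only when $G$ is virtually abelian.
\end{example}

\begin{example}
By \cite[Theorem~4.4]{AK}, the strong F{\o}lner property relative to a von Neumann subalgebra implies dimension flatness. Hence $R\odot R^\op$ does not have this property relative to any von Neumann subalgebra, although $R\vt R^\op$ is injective.
\end{example}

\subsection{Linear operator equations}

Let $M$ act on $H=L^2(M)$. We consider finite systems of equations in unknown operators $S_1,\dots,S_p$ on $H$. Each equation has the form $\sum_\nu a_\nu S_{l(\nu)}b_\nu=0$, where the sum is finite and $a_\nu,b_\nu\in M$.

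\begin{corollary}
The algebra $M$ is of type~I if and only if, for every such system, the finite-rank solutions are dense among the Hilbert--Schmidt solutions, in the Hilbert--Schmidt norm.
\end{corollary}
\begin{proof}
For $M$ of type~I, combine Theorem~\ref{thm:typeI}, Lemma~\ref{lem:criterion} and Remark~\ref{rem:HS}. Otherwise let $zM$ be a non-zero summand of type II$_1$, and let $x$ be a pair in $zM$ which is generic over $\C$. Consider the system
\[ S_1=zS_1z,\qquad S_2=zS_2z,\qquad [x_1,S_1]+[x_2,S_2]=0. \]
By Example~\ref{eg:commutator} this has non-zero Hilbert--Schmidt solutions. Finite-rank operators on $zH$ correspond to elements of $L^2(zM)\odot L^2(zM)^\op\subseteq\cU(zM)\odot\cU(zM)^\op$. Taking adjoints in this $*$-algebra, Proposition~\ref{prop:exact} with $K=\C$ shows that the only finite-rank solution is zero.
\end{proof}

\subsection{Dense \texorpdfstring{$C^*$}{C*}-algebras}

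The proof of Theorem~\ref{thm:generic} used the tensor product structure of $\mathfrak A$. When $K=\C$ we can use asymptotic freeness instead, and so treat any $C^*$-algebra which generates a II$_1$ factor.

\begin{theorem}\label{thm:cstar}
Let $A$ be a weakly dense unital $C^*$-subalgebra of a II$_1$ factor $M$ with separable predual. The pairs which are generic over $\C$ form a dense $G_\delta$ subset of $A_\sa^2$, and $A\odot A^\op\subseteq M\vt M^\op$ is not dimension flat.
\end{theorem}
\begin{proof}
Let $C$ be a compact set of full pencils of size $n$ over $\C$, and define $G(C,\epsilon)\subseteq A_\sa^2$ as in \eqref{eq:G}. Exactly as before this set is open, and we need only show that it is dense.

Fix $x\in A_\sa^2$ and $\delta>0$. By Popa's theorem \cite{Popa}, for any separable subalgebra of the ultrapower $M^\omega$ there is a diffuse abelian subalgebra of $M^\omega$ which is free from it. Applying this twice gives a free standard semicircular pair $s$ in $M^\omega$ which is free from $x$. Then $x+\delta s$ has finite free Fisher information, \cite{Voi}, and hence maximal non-microstates free entropy dimension. By \cite{MSY}, such a tuple inverts every square linear matrix which is not a product of matrices through a smaller size. This applies to each $L\in C$, by Proposition~\ref{prop:hall}\ref{hall:1}. So $\rk L(x+\delta s)=n$ for $L\in C$.

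For $\eta>0$ and a self-adjoint pair $y$, set
\[ \phi_\eta(L,y)=\Tr\big(|L(y)|^2(\eta+|L(y)|^2)^{-1}\big), \]
which increases to $\rk L(y)$ as $\eta\downarrow0$. By Dini's Theorem there is $\eta$ with $\phi_\eta(L,x+\delta s)>n-\epsilon/2$ for all $L\in C$. By the Kaplansky Density Theorem, we can represent $s$ by a sequence of pairs $s^{(i)}\in A_\sa^2$ whose entries have norm at most $2$. The functions $L\mapsto\phi_\eta(L,x+\delta s^{(i)})$ are equicontinuous on $C$. They converge pointwise along $\omega$ to $\phi_\eta(L,x+\delta s)$, and so they converge uniformly. Hence $x+\delta s^{(i)}\in G(C,\epsilon)$ for some $i$, which proves density.

Finally, let $x\in A_\sa^2$ be generic over $\C$, and form $T$ as in Example~\ref{eg:commutator}, now as a matrix over $A\odot A^\op$. Proposition~\ref{prop:exact}, with $\cV=\cW=\cU(M)$, gives $Z_T=\{0\}$. So $\beta_1(X_T)=\Tr(e_T)=1$, by Lemma~\ref{lem:criterion}.
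\end{proof}

In particular, if the group $G$ in Example~\ref{eg:groups} is infinite and has infinite conjugacy classes, then dimension flatness is already lost on passing from $\C G$ to $C^*_r(G)$.

\begin{question}
The higher degrees in Theorem~\ref{thm:degrees} relied on commuting pairs, and on the flatness of $\cU(M)$ over $M$. In the setting of Theorem~\ref{thm:cstar}, does dimension flatness also fail in every degree?
\end{question}

\appendix

\section{Pencils over skew fields}\label{sec:appendix}

Here we prove Proposition~\ref{prop:hall}. Over a commutative field this is a well-known description of non-commutative rank, see \cite{IQS,DM}. Matrix evaluations with coefficients in a skew field are studied in \cite[Section~4]{KVV}. We give a direct proof of what we need. Lemma~\ref{lem:regular} is a version of the regularity lemma of \cite{IQS}, and like that result it is proved using a cyclic division algebra.

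Let $K[z]$ be the polynomial ring over $K$ in central variables $z_1,\dots,z_l$. This is a Noetherian domain, so it has an Ore skew field of fractions $K(z)$. By clearing denominators, a square matrix over $K[z]$ is invertible over $K(z)$ exactly when it is injective on columns over $K[z]$.

\begin{lemma}\label{lem:special}
Let $T$ be a matrix over $K[z]$ which has rank $r$ over $K(z)$. Then $\rk T(c)\leq r$ for every $c\in\C^l$, with equality outside the zero set of some non-zero polynomial in $\C[z]$.
\end{lemma}
\begin{proof}
Over a skew field, the rank is the largest size of an invertible square submatrix. Let $T'$ be a square submatrix of $T$. Suppose that $T'(c)$ is invertible, and let $\xi$ be a non-zero column over $K[z]$. Expanding in powers of $z-c$ and looking at the terms of lowest degree shows that $T'\xi\neq0$. So $T'$ is invertible over $K(z)$.

Conversely, if $T'$ is invertible over $K(z)$, then $T'S=g1$ for some matrix $S$ over $K[z]$ and some non-zero $g\in K[z]$. So $T'(c)$ is invertible whenever $g(c)\neq0$. Applying a suitable linear functional $K\to\C$ to the coefficients of $g$ gives a non-zero complex polynomial which vanishes wherever $g$ does.
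\end{proof}

For the induction below we need rectangular, homogeneous pencils. Let $L_0,L_1,L_2$ be $p\times n$ matrices over $K$. For a \emph{point} $a\in M_m(\C)^3$ of \emph{size} $m$, set
\[ L[a]=\sum_{j=0}^2L_j\otimes a_j\colon K^n\otimes\C^m\to K^p\otimes\C^m. \]

\begin{lemma}\label{lem:regular}
The largest rank $r_m$ of $L[a]$, over all points $a$ of size $m$, is divisible by $m$.
\end{lemma}
\begin{proof}
Let $\omega=e^{2\pi i/m}$, and let $u,v$ be the clock and shift matrices, which generate $M_m(\C)$ and satisfy $uv=\omega vu$. Let $D$ be the skew polynomial ring over $K$ in variables $s,t$ which commute with $K$ and satisfy $st=\omega ts$. This is a Noetherian domain. Define a $K$-linear homomorphism
\[ \pi\colon D\to M_m(K[z_1,z_2]);\qquad s\mapsto z_1u,\quad t\mapsto z_2v. \]
For non-zero $g\in D$, the leading coefficient of $\pi(g)$ in the lexicographic order is an invertible matrix. So $\pi(g)$ is injective, and hence invertible over $K(z_1,z_2)$. Thus $\pi$ extends to the skew field of fractions of $D$. By Gaussian elimination in this skew field, the rank of $\pi(T)$ is divisible by $m$ for every matrix $T$ over $D$.

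Choose $a$ with $\rk L[a]=r_m$, write $a_j=g_j(u,v)$ for polynomials $g_j$ with complex coefficients, and set $T=\sum_jL_jg_j(s,t)$. Every specialisation of $\pi(T)$ has the form $L[a']$, and the one at $(1,1)$ is $L[a]$. By Lemma~\ref{lem:special}, $\pi(T)$ has rank $r_m$.
\end{proof}

\begin{proposition}\label{prop:shrunk}
If $L[a]$ is not injective for any point $a$, then there is a subspace $U\subseteq K^n$ with $\dim LU<\dim U$.
\end{proposition}
\begin{proof}
We use induction on $n$. By Lemma~\ref{lem:regular}, the numbers $r_m/m$ are integers less than $n$, so they attain a maximum $r<n$. Call a point $a$ of size $m$ \emph{maximal} when $\rk L[a]=rm$. Direct sums of maximal points are maximal. For a maximal $a$, let $U(a)\subseteq K^n$ be the span of the coordinates of all vectors in $\ker L[a]$, so that $\ker L[a]\subseteq U(a)\otimes\C^m$. As $U(a\oplus a')=U(a)+U(a')$, we can fix a maximal $a$, say of size $m$, such that $U=U(a)$ contains $U(a')$ for every maximal $a'$. Notice that $U\neq\{0\}$.

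Suppose first that $U\neq K^n$. We claim that the restriction of $L$ to $U$ is not injective at any point. If it were injective at $b$, we could replace $a$ and $b$ by multiples of a common size $m'$. Lemma~\ref{lem:special} would then give a point $a'$ of size $m'$ which is maximal, and at which this restriction is injective. This is impossible, as $\{0\}\neq\ker L[a']\subseteq U\otimes\C^{m'}$. The inductive hypothesis, applied to the restriction, now gives the subspace we want.

Suppose instead that $U=K^n$. Let $Z=\ker L[a]$, which has dimension $(n-r)m$, and let $I$ be the image of $L[a]$. For any $b$ of size $m$, consider the point $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$ of size $2m$. The kernel of $L$ at this point has dimension
\[ \dim Z+\dim\{\zeta\in Z : L[b]\zeta\in I\}, \]
and by the definition of $r$ this is at least $2\dim Z$. Hence $L[b]Z\subseteq I$ for every $b$. Taking one $b_j$ to be a matrix unit and the others zero, we see that $(LU)\otimes\C^m\subseteq I$. So $\dim LU\leq r<n=\dim U$.
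\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hall}]
A pencil $L(a)$ maps $U\otimes\C^m$ into $(LU)\otimes\C^m$, so if $L(a)$ is invertible then $L$ is full. Conversely, if $L$ is full, Proposition~\ref{prop:shrunk} gives a point $a$ with $L[a]$ injective, and hence invertible. By Lemma~\ref{lem:special} we may suppose that $a_0$ is invertible. Multiplying by $1\otimes a_0^{-1}$ shows that $L$ is invertible at the pair $(a_1a_0^{-1},a_2a_0^{-1})$. This proves \ref{hall:1}.

For \ref{hall:2}, taking direct sums shows that $L$ is invertible at some pair of size $m'$. A real basis of $M_{m'}(\C)_\sa^2$ is a complex basis of $M_{m'}(\C)^2$. Apply Lemma~\ref{lem:special} in these coordinates, and use that the real zeros of a non-zero complex polynomial form a Lebesgue null set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} V.~Alekseev and D.~Kyed, Amenability and vanishing of $L^2$-Betti numbers: an operator algebraic approach, \emph{J. Funct. Anal.} 263 (2012), 1103--1128.

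\bibitem{Bar} L.~Bartholdi, Amenability of groups is characterized by Myhill's theorem, with an appendix by D.~Kielak, \emph{J. Eur. Math. Soc.} 21 (2019), 3191--3197.

\bibitem{BD} G.~M. Bergman and W.~Dicks, Universal derivations and universal ring constructions, \emph{Pacific J. Math.} 79 (1978), 293--337.

\bibitem{Cohn} P.~M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{CS} A.~Connes and D.~Shlyakhtenko, $L^2$-homology for von Neumann algebras, \emph{J. Reine Angew. Math.} 586 (2005), 125--168.

\bibitem{Daws} M.~Daws, Quantum graphs in infinite-dimensions: Hilbert--Schmidts and Hilbert modules, preprint, 2025.

\bibitem{DM} H.~Derksen and V.~Makam, On non-commutative rank and tensor rank, arXiv:1606.06701.

\bibitem{Elek} G.~Elek, Convergence and limits of linear representations of finite groups, arXiv:1406.5032.

\bibitem{FK} T.~Fack and H.~Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} 123 (1986), 269--300.

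\bibitem{HKSY} J.~Huang, K.~Kudaybergenov, F.~Sukochev and B.~Yan, Derivations and the first $L^2$-cohomology of free group factors, arXiv:2611.32121.

\bibitem{IQS} G.~Ivanyos, Y.~Qiao and K.~V. Subrahmanyam, Non-commutative Edmonds' problem and matrix semi-invariants, \emph{Comput. Complexity} 26 (2017), 717--763.

\bibitem{KVV} I.~Klep, V.~Vinnikov and J.~Vol\v{c}i\v{c}, Multipartite rational functions, \emph{Doc. Math.} 25 (2020), 1285--1313.

\bibitem{KP} D.~Kyed and H.~D. Petersen, A groupoid approach to L\"uck's amenability conjecture, \emph{Osaka J. Math.} 51 (2014), 905--934.

\bibitem{Lin} P.~A. Linnell, Division rings and group von Neumann algebras, \emph{Forum Math.} 5 (1993), 561--576.

\bibitem{Luck} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{MSY} T.~Mai, R.~Speicher and S.~Yin, The free field: realization via unbounded operators and Atiyah property, \emph{J. Funct. Anal.} 285 (2023), 110016.

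\bibitem{Popa} S.~Popa, Free-independent sequences in type II$_1$ factors and related problems, \emph{Ast\'erisque} 232 (1995), 187--202.

\bibitem{Reich} H.~Reich, On the $K$- and $L$-theory of the algebra of operators affiliated to a finite von Neumann algebra, \emph{$K$-Theory} 24 (2001), 303--326.

\bibitem{Smith} M.~Smith, Regular representations of discrete groups, \emph{J. Funct. Anal.} 11 (1972), 401--406.

\bibitem{Voi} D.~Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory, V, \emph{Invent. Math.} 132 (1998), 189--227.

\end{thebibliography}

\end{document}
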